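\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Div}{\operatorname{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}
\title[Coxeter-like quotients]{Coxeter-like quotients of Garside groups and of groups of I-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chouraqui and Godelle proved that every monoid of $I$-type can be recovered from an interval in a finite group. We show that this holds for all homogeneous Garside monoids with a residually finite group, that it fails for some homogeneous Garside monoid, and that it is undecidable in general. This settles a question of Bessis. For monoids of $I$-type and each power of the minimal Garside element, we classify the finite quotients in which the interval is the whole group.
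\end{abstract}
\maketitle

\section*{Introduction}
A spherical Artin-Tits monoid can be rebuilt from its Coxeter group by keeping only the products in which lengths add. Bessis~\cite{Be} obtained the dual braid monoids in a similar way. This raises the question, recorded in~\cite[Section~1.3]{CG}, of deciding which Garside monoids come from an interval in a finite group. Such a group is called a \emph{generating generated group}, and a \emph{generating generated section} if the interval fills it. The only obvious requirement on the monoid is homogeneity.

Chouraqui and Godelle~\cite{CG} constructed a generating generated group for each monoid of $I$-type, that is, for the structure monoid $M(X,S)$ of each finite non-degenerate involutive solution of the Yang-Baxter equation. If $X$ has $n$ elements and a condition~$(\mathcal C)$ holds, their group is a section of order~$2^n$ with a free Abelian kernel. Dehornoy~\cite{De1,De2} then attached a \emph{class}~$d$ to each solution, condition~$(\mathcal C)$ corresponding to $d\le 2$. For each multiple $m\geq2$ of $d$ he obtained a section of order~$m^n$ relative to~$\Delta^{m-1}$, where $\Delta$ is the minimal Garside element. These quotients have been studied further in~\cite{Fe,Cr}. Dehornoy also asked whether every Garside group has some Coxeter-like quotient (see~\cite[Question~1.1]{De1} and the lines that follow it).

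To our knowledge, two problems have remained open: how far the existence theorem of~\cite{CG} extends, and what all the sections of a monoid of $I$-type are. We solve the first, and we solve the second for all powers of~$\Delta$. The terminology is explained in Section~\ref{sec:back}.

\begin{thm*}
(Corollaries~\ref{cor:crit}, \ref{cor:undec} and~\ref{cor:class}, Propositions~\ref{prop:cyclic}, \ref{prop:classif} and~\ref{prop:kernel})

(1) A Garside monoid has a generating generated group if and only if it is homogeneous and some finite quotient of its group distinguishes a Garside element from all other elements of the monoid of the same length. This is so for every homogeneous Garside monoid whose group is residually finite.

(2) There is a homogeneous Garside monoid whose group~$G$ is not cyclic although all its finite quotients are. No Garside monoid with group~$G$ has a generating generated group. Moreover, no algorithm decides, from a finite presentation of a homogeneous Garside monoid, whether it has a generating generated group.

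(3) Let $(X,S)$ be a solution of cardinality~$n$ and class~$d$, and let $m\ge2$. The generating generated sections of $M(X,S)$ relative to $\Delta^{m-1}$ are in bijection with the $m$-carries of Definition~\ref{def:carry}. The section $W_c$ of a carry $c$ has order $m^n$, and in the exact sequence
$$1\to N_c\to G(X,S)\to W_c\to 1$$
the group $N_c$ has $n$ explicit generators. It is free Abelian of rank~$n$ if $m\notin\{2,4\}$.

(4) If $(X,S)$ is indecomposable, such a section exists if and only if $d$ divides~$m$, and it is then unique. An arbitrary solution is contained in one that has such a section if and only if $d$ divides a power of~$m$.
\end{thm*}

The sections of~\cite{CG,De1,De2} correspond to the carry $c=0$. Other carries give sections of order $2^n$ for solutions of arbitrarily large class, and sections with a non-Abelian kernel for $m=2$ and $m=4$ (Example~\ref{ex}). We do not classify sections relative to Garside elements other than powers of~$\Delta$. Point~(1) is elementary and may be known to specialists. Point~(2) relies on the simple groups of Burger and Mozes~\cite{BM}, in the form given by Rattaggi~\cite{Ra}, and on a theorem of Slobodskoi~\cite{Sl}.

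Section~\ref{sec:back} collects definitions and known results. Section~\ref{sec:crit} proves~(1). In Section~\ref{sec:none} we glue Garside monoids along atoms and prove~(2). Section~\ref{sec:sections}, which does not depend on Section~\ref{sec:none}, proves (3) and~(4).

\section{Background}\label{sec:back}
We fix here our conventions on Garside monoids, on structure groups and on generated groups.

\subsection{Garside monoids}
Our reference is~\cite{DDGKM}. We write $a\preceq b$ if $a$ left divides~$b$. An element $\delta$ of a monoid is a \emph{Garside element} if its left divisors and its right divisors form the same set $\Div(\delta)$, and this set is finite and generates the monoid. A \emph{Garside monoid} is a cancellative noetherian monoid~$M$, without non-trivial invertible elements, that has left and right lcms and a Garside element. It embeds in its group of fractions, which we call its group. For each Garside element~$\delta$, the set $\Div(\delta)$ contains the atoms, and $M$ is presented by $\Div(\delta)$ and the relations $st=r$ that hold between its elements.

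The monoid is \emph{homogeneous} if there is a morphism $\ell:M\to\NN$ that takes the value~$1$ on each atom. This \emph{length} extends to the group.

\subsection{Structure groups}\label{sec:I}
A \emph{solution} is a finite set $X$ with an involution $S(x,y)=(\lambda_x(y),\rho_y(x))$ of $X\times X$ such that $S^{12}S^{23}S^{12}=S^{23}S^{12}S^{23}$ and all $\lambda_x,\rho_y$ are bijective. By~\cite{Ru}, permutations $(\lambda_x)_{x\in X}$ of a finite set $X$ come from a solution if and only if $\lambda_x\lambda_{\lambda_x^{-1}(y)}$ is symmetric in $x$ and~$y$. The monoid $M(X,S)$ and the group $G(X,S)$ are generated by $X$, with a relation $xy=zt$ whenever $S(x,y)=(z,t)$.

By~\cite{ESS,GV}, one can identify $G(X,S)$ with the set $\ZZ^X$, and $M(X,S)$ with $\NN^X$, in such a way that $X$ is the standard basis and the group law is
$$g\circ h=g+\lambda_g(h).$$
Here $g\mapsto\lambda_g$ is a morphism to the symmetric group of $X$ that extends $x\mapsto\lambda_x$, and permutations act linearly. The neutral element is~$0$, the length is the sum of the coordinates $g_x$, and
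\begin{equation}\label{eq:quot}
g^{-1}\circ h=\lambda_g^{-1}(h-g).
\end{equation}
So left divisibility is the coordinatewise order~$\le$. The monoid $M(X,S)$ is Garside~\cite{Ch}. Its minimal Garside element is $\Delta=\sum_{x\in X}x$, and $\Delta^k$ is the vector $k\Delta$.

By \emph{orbits} we mean those of the image of $\lambda$ in $X$. The solution is \emph{indecomposable} if there is only one. Its \emph{class} is the least $d\ge1$ such that $\lambda_{dx}=\Id$ for all $x$. Since $g\circ h=g+h$ for $g\in\ker\lambda$, the class is the exponent of the additive group $\ZZ^X/\ker\lambda$, and it divides the order of the image of~$\lambda$.

\subsection{Generated groups}
We follow~\cite{Be,CG}. Let $W$ be a finite group generated by~$T$, and let $\ell_T(w)$ be the least length of a positive word on $T$ representing~$w$. If $w=uv$ and $\ell_T(w)=\ell_T(u)+\ell_T(v)$, then $u$ is a left factor and $v$ a right factor of~$w$. We call $w$ \emph{balanced} if its left factors and its right factors form the same set $\Div_T(w)$. In this case $M_{w,T}$ is the monoid generated by symbols $\underline v$, for $v\in\Div_T(w)$, with the relations $\underline1=1$ and $\underline u\,\underline v=\underline{uv}$ whenever $uv\in \Div_T(w)$ and the lengths add.

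If $\Div_T(w)$ generates $W$ and $M\cong M_{w,T}$, then $W$ is a \emph{generating generated group} for $M$. It is a \emph{generating generated section}, relative to~$\underline w$, if moreover $\Div_T(w)=W$. We regard these groups as quotients of the group of~$M$, and identify two of them when the kernels agree.

\section{A criterion for generating generated groups}\label{sec:crit}
We first translate the preceding definition into a separation property.

\begin{defn}
Let $M$ be a homogeneous Garside monoid with group~$G$. A morphism $\psi$ from $G$ onto a finite group \emph{isolates} a Garside element $\delta$ if $\ell(a)>\ell(\delta)$ for every $a\ne\delta$ in $M$ with $\psi(a)=\psi(\delta)$.
\end{defn}

\begin{prop}\label{prop:iso}
(1) If $\psi:G\to W$ isolates $\delta$, then $\psi$ is injective on $\Div(\delta)$ and $W$ is a generating generated group for $M$. It is a section relative to $\delta$ if and only if $\psi(\Div(\delta))=W$.

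(2) If a Garside monoid has a generating generated group, then it is homogeneous and that group arises as in~(1).
\end{prop}
\begin{proof}
(1) Let $ss'=\delta$ in $M$. If $a\in M$ satisfies $\psi(a)=\psi(s)$ and $\ell(a)\le\ell(s)$, then $as'=\delta$, so $a=s$. Let $T$ be the image of the set of atoms. It follows that $\psi$ is injective on $\Div(\delta)$ and that $\ell_T(\psi(s))=\ell(s)$ there. The shortest words for $w=\psi(\delta)$ are the images of the words for $\delta$, so $w$ is balanced and $\Div_T(w)=\psi(\Div(\delta))$. For $s,t,r\in\Div(\delta)$, we have $\psi(s)\psi(t)=\psi(r)$ with lengths adding if and only if $st=r$. Hence $M$ and $M_{w,T}$ have the same presentation.

(2) Let $M=M_{w,T}$. The map $\underline v\mapsto\ell_T(v)$ extends to a morphism. As $\Div_T(w)$ is closed under factors, $\underline v$ is a product of $\ell_T(v)$ generators of length one. So $M$ is homogeneous. If a product of at most $\ell_T(w)$ atoms maps to $w$, it gives a shortest word for $w$. The prefixes and suffixes of this word lie in $\Div_T(w)$, so the product is $\underline w$. This also shows that the divisors of $\underline w$, on either side, are the elements~$\underline v$. Thus $\underline w$ is a Garside element, and $\underline v\mapsto v$ isolates it.
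\end{proof}

\begin{cor}\label{cor:crit}
A Garside monoid $M$ has a generating generated group if and only if it is homogeneous and has a Garside element $\delta$ with the following property: each $a\neq\delta$ in $M$ of length $\ell(\delta)$ is distinguished from $\delta$ by a morphism to a finite group. The property holds whenever the group of $M$ is residually finite.
\end{cor}
\begin{proof}
Necessity follows from Proposition~\ref{prop:iso}(2). Conversely, there are finitely many such elements $a$. The product of the corresponding morphisms and of the length modulo $\ell(\delta)+1$ isolates~$\delta$.
\end{proof}

Groups of $I$-type are finitely generated and virtually Abelian, hence residually finite. So the corollary contains the existence statement of~\cite{CG}.

\section{Garside monoids with few finite quotients}\label{sec:none}
Our aim in this section is to prove that the above property can fail, and that it cannot be tested. Haettel and Huang~\cite{HH1,HH2} have built Garside groups from lattices in triangle buildings and from various non-positively curved presentations. In the same spirit we start from products of trees, where the one-vertex case is close to the Zappa-Sz\'ep products of~\cite{GT}. We then glue the resulting monoids along atoms. Other amalgams of Garside monoids appear in~\cite{Pi}.

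\subsection{Patterns and their unions}
In what follows, a subword of a set of words is a block of consecutive letters in one of them.

\begin{defn}
A \emph{pattern} on a finite non-empty alphabet $A$ is a set $Q$ of words of length four, involving all letters, such that:
\begin{enumerate}
\item[(P1)] $Q$ is closed under cyclic permutations;
\item[(P2)] no two words of $Q$ differ in exactly one position;
\item[(P3)] if $uv,u'v,uv'\in Q$ and $u$ has length two, then $u'v'\in Q$.
\end{enumerate}
The monoid $M(Q)$ is generated by $A$, with a relation $u=u'$ whenever $uv$ and $u'v$ lie in $Q$ for some word $v$, possibly empty.
\end{defn}

By (P2), the letters are distinct in $M(Q)$ and (P3) holds for all lengths of $u$. With (P1), this shows that the relations preserve $Q$. So $Q$ is the set of all words representing one element $\Delta_Q$. By (P1), this is a Garside element; we set $D=\Div(\Delta_Q)$. Note that a map from $A$ to a group extends to $M(Q)$ if and only if all words of $Q$ get the same value.

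If $st=st'\in D$, write $str=\Delta_Q$. Then $trs=t'rs=\Delta_Q$, and $t=t'$ by a defining relation. So one can cancel inside $D$, on the left and likewise on the right. In particular each $s\in D$ has a unique complement $s^*$, with $ss^*=s^*s=\Delta_Q$, and $s\preceq t$ if and only if $t^*$ right divides $s^*$. We call $Q$ a \emph{Garside pattern} if $(D,\preceq)$ is a lattice.

The next lemma is a form of the standard result on Garside germs~\cite{DDGKM}. We include the proof, which goes back to Garside~\cite{Ga}.

\begin{lem}\label{lem:germ}
If $Q$ is a Garside pattern, then $M(Q)$ is a homogeneous Garside monoid with atom set~$A$.
\end{lem}
\begin{proof}
For $s,t\in D$ and $u,v\in M(Q)$, write $(s,u)\approx(t,v)$ if there are $s',t',w$ with $ss'=tt'\in D$, $u=s'w$ and $v=t'w$. By cancellation in $D$, one can then arrange that $ss'=s\vee t$. We prove by induction on the length that $su=tv$ implies $(s,u)\approx(t,v)$. This is clear if $s$ or $t$ is trivial, so we consider only pairs with a given product and a non-trivial first entry.

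On such pairs $\approx$ is transitive. Indeed, keep the above notation and assume also $tt''=rr'\in D$, $v=t''w'$ and $z=r'w'$. The induction hypothesis, applied to $t'w=t''w'$, gives $t'\vee t''=t'e=t''f$, $w=ew''$ and $w'=fw''$. As $t'$ and $t''$ left divide $t^*$, the element $t(t'\vee t'')=ss'e=rr'f$ lies in $D$. Hence $(s,u)\approx(r,z)$.

Attach to a word the pair formed by its first letter and the element represented by the rest. Since $(ss',w)\approx(s,s'w)$ when $ss'\in D$, every pair is equivalent to the pair of a word. Applying a relation to a word either leaves its pair unchanged or rewrites a prefix representing some $s\in D$. In the latter case the two pairs are equivalent to the same pair $(s,w)$. This completes the induction.

Thus $M(Q)$ is left cancellative, and two letters $x,y$ have the right lcm $x\vee y=xx'$. Let $f=xf'$ and $g=yg'$ left divide some $a$. By induction on $\ell(a)$, the lcm $x(f'\vee x')=yh$ of $f$ and $y$ exists, and then so does the lcm $y(h\vee g')$ of $f$ and $g$. Common multiples always exist, because $\Delta_Q$ is central and is divisible by each letter. Right divisibility is treated symmetrically.
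\end{proof}

A \emph{rectangle} of $Q$ consists of four subwords $ba$, $ba'$, $b'a'$, $b'a$, where $a\ne a'$ and $b\ne b'$ are letters. In this cyclic order, consecutive subwords share the letters $b,a',b',a$.

\begin{lem}\label{lem:glue}
Let $Q$ be the union of finitely many Garside patterns $Q_i$, whose alphabets may overlap. Assume that
\begin{enumerate}
\item[(a)] each two-letter subword of $Q$ is a subword of only one $Q_i$;
\item[(b)] the four subwords of any rectangle of $Q$ belong to the same $Q_i$.
\end{enumerate}
Then $Q$ is a Garside pattern.
\end{lem}
\begin{proof}
By (a) and (P1), words involved in an instance of (P2) or (P3) lie in a single $Q_i$. So $Q$ is a pattern. The set $D$ is the union of the lattices $D_i$ of the $Q_i$. Its elements of length one and three are the letters and their complements, and each element of length two lies in only one $D_i$.

A strict relation $s\prec t$, with $s\ne1$ and $t\neq\Delta_Q$, can be read on a word of $Q$, so it holds in some $D_i$. If $a,b$ are letters with $a\preceq s$ and $t\preceq b^*$, these relations hold in the same $D_i$, and so $ba$ is a subword of $Q_i$. By (a), the index $i=i(s,t)$ is unique.

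It suffices to find an element between $s,s'$ and $t,t'$ when $s,s'\preceq t,t'$, with $s,s'$ incomparable and $t,t'$ incomparable. As each $D_i$ is a lattice, it is enough that the four indices $i(s,t)$, $i(s',t)$, $i(s,t')$, $i(s',t')$ agree. Choose letters with $a\preceq s$, $a'\preceq s'$, $t\preceq b^*$ and $t'\preceq b'^*$. If $a\ne a'$ and $b\ne b'$, apply~(b). If $a=a'$, then $s$ and $s'$ have length two, so $i(s,t)=i(s,t')$ and $i(s',t)=i(s',t')$, while $i(s,t)=i(s',t)$ by~(a). The case $b=b'$ is symmetric.
\end{proof}

\subsection{The pattern of a square complex}
Let $Y$ be a finite square complex whose universal cover is a product $T_1\times T_2$ of infinite trees, with deck transformations preserving the factors. Its edges are horizontal or vertical accordingly. We take as letters the oriented edges, so that an edge $e$ and its reverse $\bar e$ are two different letters. Let $Q(Y)$ be the set of null-homotopic closed paths made of two horizontal and two vertical edges.

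\begin{lem}\label{lem:square}
The set $Q(Y)$ is a Garside pattern. The two paths joining opposite corners of a square are equal in $M(Q(Y))$.
\end{lem}
\begin{proof}
Fix a vertex $p$ and a lift $(p_1,p_2)$. The words of $Q(Y)$ starting at $p$ lift to the shuffles of a path $e\bar e$ at $p_1$ with a path $f\bar f$ at $p_2$. Conditions (P1) and (P2) are clear. Two non-empty proper prefixes have a common completion in $Q(Y)$ if and only if they are homotopic with fixed ends and have the same numbers of horizontal and of vertical edges. They then have the same completions. This gives (P3) and the last assertion.

It also shows that the prefixes starting at $p$ form the lattice $L_1\times L_2$. Here $L_j$ consists of a bottom, a top and, between them, the pairwise incomparable edges of $T_j$ at $p_j$. The poset $D$ is obtained from these lattices, one for each $p$, by identifying all bottoms and all tops. So it is a lattice.
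\end{proof}

We use the following refinement of the construction of Burger and Mozes~\cite{BM}.

\begin{thm}[Rattaggi~\cite{Ra}]
There is a complex $Y$ as above, with one vertex and with trees of degrees $12$ and $8$, such that the morphism $\pi_1(Y)\to(\ZZ/2\ZZ)^2$ counting horizontal and vertical edges has an infinite simple kernel~$\Gamma_0$.
\end{thm}

From now on $Y$ is this complex, and $Y_0$ is its cover with group $\Gamma_0$ and vertex set $\{0,1\}^2$. An oriented edge of $Y_0$ is \emph{positive} if it changes a coordinate from $0$ to~$1$, and \emph{negative} otherwise. Let $Z$ be obtained from $Y_0$ by cutting each square into four. An oriented edge of $Z$ gets the sign of the edges of $Y_0$ that point in the same direction in the same square.

\begin{lem}\label{lem:wire}
Let $Y'$ be $Y_0$ or $Z$, and let $\varphi$ be a morphism from $M(Q(Y'))$ to a finite group. Two paths of positive edges with the same origin and the same end have the same image under~$\varphi$.
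\end{lem}
\begin{proof}
Label each positive edge $e$ by $\varphi(e)$ and its reverse by $\varphi(e)^{-1}$. Each square is bounded by two positive paths, which have the same label by Lemma~\ref{lem:square}. So the label of a path depends only on its homotopy class. As $\Gamma_0$ has no non-trivial finite quotient, all closed paths have label~$1$.
\end{proof}

\begin{prop}\label{prop:cyclic}
There is a homogeneous Garside monoid whose group $G$ is not cyclic, and such that every morphism from $G$ to a finite group factors through $\ell:G\to\ZZ$. No Garside monoid with group $G$ has a generating generated group.
\end{prop}
\begin{proof}
Let $R$ be a finite connected $4$-regular graph of girth~$5$, for instance that of~\cite{Ro}. Fix an Eulerian circuit; it passes twice through each vertex. For each vertex $i$ take a copy $Q_i$ of $Q(Y)$, and assign four distinct letters of $Q_i$ to the four edges at $i$. We use horizontal letters for the two edges of one passage and vertical letters for the two others. For each edge of $R$, identify the two letters assigned to it. Let $Q=\bigcup Q_i$.

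Two alphabets share at most one letter, and no subword has the form $aa$. So (a) of Lemma~\ref{lem:glue} holds, and the four letters of a rectangle are distinct. When we go round a rectangle, each change of index is a step along the edge of $R$ that carries the shared letter. If a change occurred, we would get a closed walk in $R$ made of at most four edges, all distinct. This is impossible, so (b) holds and $M(Q)$ is a homogeneous Garside monoid. Its group $G$ is not cyclic, since $\ell:G\to\ZZ$ is onto but not injective.

Let $\varphi$ be a morphism from $G$ to a finite group, and compose it with the morphism $M(Q(Y_0))\to M(Q_i)\to G$ given by the covering. Each horizontal letter of $Q_i$ lifts to a positive edge from $(0,0)$ to $(1,0)$. By Lemma~\ref{lem:wire}, $\varphi$ is constant on the horizontal letters of $Q_i$, and likewise on its vertical letters. Following the Eulerian circuit, we see that $\varphi$ is constant on all letters. So it factors through~$\ell$.

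Suppose a Garside monoid $M'$ with group $G$ has a generating generated group~$W$. By Proposition~\ref{prop:iso}, $M'$ has a length $\ell'$ and its atoms have distinct images in $W$. Reducing $\ell'$ modulo all integers shows that it is constant on the letters, hence a non-zero multiple of $\ell$. So $\ell$ is constant on the atoms of $M'$, and these atoms have the same image in $W$. There is therefore only one atom and $G$ is cyclic, a contradiction.
\end{proof}

\subsection{Undecidability}
We now encode the finite quotients of an arbitrary finitely presented group. We borrow from Bridson and Wilton~\cite{BW} the idea of replacing $2$-cells by complexes without finite covers. The subdivided complex $Z$ is used because of the following property.

\begin{lem}\label{lem:short}
A closed path in $Z$ with at most two horizontal and at most two vertical edges is null-homotopic. In particular $Z$ has no loops and no multiple edges.
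\end{lem}
\begin{proof}
The corresponding element of $\Gamma_0$ preserves the bipartition of each $T_j$, and moves a vertex or a midpoint of $T_j$ by at most the length of an edge. In the first case this vertex is fixed. In the second case an edge meets its image, and a common endpoint is fixed. So the element fixes a vertex of $T_1\times T_2$ and is trivial.
\end{proof}

Let $\Sigma$ be a finite connected $2$-complex made of triangles. We assume that each edge lies in a triangle, that the three sides of a triangle are distinct edges, and that no two corners of triangles have the same pair of half-edges. An edge may be a loop. Cut each triangle into three quadrilaterals by joining its centre to the midpoints of its sides. Let $K$ be the resulting $1$-skeleton, oriented from vertices to midpoints and from midpoints to centres.

Each quadrilateral has four distinct vertices and is bounded by two directed paths $e_1e_2$ and $e'_1e'_2$. It is determined by $\{e_1,e_1'\}$, and also by $\{e_2,e_2'\}$. Two distinct edges of $K$ have the same endpoints only if they are the halves of a loop of~$\Sigma$.

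Choose two edges of $Y_0$ from $(0,0)$ to $(1,0)$. They give two positive paths of length two in $Z$, and no other edge of $Z$ joins two of their four vertices. For each quadrilateral~$i$, take a copy $Z_i$ of $Z$. Identify the four letters and the four vertices of these paths with those of $e_1e_2$ and $e'_1e'_2$. \emph{The reversed letters are not identified.} Thus different copies share only letters and vertices of $K$, and every letter has an origin and an end in a common vertex set $V$. Set $Q_\Sigma=\bigcup Q(Z_i)$.

\begin{prop}\label{prop:sigma}
The set $Q_\Sigma$ is a Garside pattern. The monoid $M(Q_\Sigma)$ has a generating generated group if and only if each edge of $\Sigma$ that is a loop has a non-trivial image in some finite quotient of $\pi_1(\Sigma)$.
\end{prop}
\begin{proof}
Letters have four types: horizontal or vertical, and positive or negative. Each word of $Q_\Sigma$ has one letter of each type. The letters of $K$ are positive horizontal, so no two of them form a subword. This gives (a) of Lemma~\ref{lem:glue}. If the index changes round a rectangle, it changes at least twice, at letters of $K$, hence exactly at $a,a'$ or exactly at $b,b'$. In the first case $a$ and $a'$ have the same origin, so they form the pair $\{e_1,e_1'\}$ of two different quadrilaterals. In the second case $b,b'$ form the pair $\{e_2,e_2'\}$ of two different quadrilaterals. Both are impossible, so $Q_\Sigma$ is a Garside pattern.

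Assume there is a generating generated group, and let $\psi$ be the morphism onto it. By Lemma~\ref{lem:wire}, $\psi(e_1e_2)=\psi(e_1'e_2')$ for each quadrilateral. So the labelling of $K$ by $\psi$ defines a morphism on $\pi_1(\Sigma)$. The halves $x,y$ of a loop are distinct atoms, so the label $\psi(x)\psi(y)^{-1}$ of the loop is not trivial.

Conversely, assume the condition on loops. Let $w$ be a word of length four that no morphism to a finite group distinguishes from the words of $Q_\Sigma$. Then no morphism to $\ZZ$ or to a free group does so, as these groups are residually finite. By Corollary~\ref{cor:crit}, it is enough to prove that $w\in Q_\Sigma$.

\emph{Step 1.} The number of positive horizontal letters is $1$ on $Q_\Sigma$. For each $i$, the numbers of letters of $Z_i$ of the three other types are equal on $Q_\Sigma$, so their differences define morphisms to $\ZZ$. Hence, up to a cyclic permutation, $w=yu$, where $y$ is positive horizontal and $u$ consists of one letter of each other type, all from the same $Z_i$.

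\emph{Step 2.} We show that $w$ is a closed path. In the free group on $V\sqcup\{h\}$, send a letter from $p$ to $q$ to $p^{-1}hq$ if it is horizontal, and to $p^{-1}h^{-1}q$ if it is vertical. The words of $Q_\Sigma$ go to $1$. If $w$ is not a closed path, some cyclic permutation of it is a product of paths $w_1,\dots,w_r$, none of which ends where the cyclically next one starts.

No $w_j$ goes to $1$. Otherwise it would be a closed path made of one horizontal and one vertical letter. A vertical letter has an endpoint outside $K$, so both letters would lie in one copy of $Z$, contradicting Lemma~\ref{lem:short}. So each $w_j$ goes to a reduced word $p_j^{-1}h^{k_j}q_j$. There is no cancellation between these words. Hence $w$ does not go to $1$, a contradiction.

\emph{Step 3.} If $y$ is a letter of $Z_i$, then $w\in Q(Z_i)$ by Lemma~\ref{lem:short}. Suppose it is not. Its endpoints lie in $Z_i$ and in another copy, so $y$ is an edge of $K$ joining two vertices of the quadrilateral~$i$. It therefore has the same origin and end as a side $x\neq y$ of this quadrilateral, and $xu\in Q(Z_i)$ by Lemma~\ref{lem:short}.

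Now $x$ and $y$ are the halves of a loop. By assumption there is a labelling $\varphi$ of $K$ in a finite group with $\varphi(x)\ne\varphi(y)$, and with $\varphi(e_1)\varphi(e_2)=\varphi(e'_1)\varphi(e'_2)$ for each quadrilateral. For each $j$ we can thus choose a map $t_j$ from the vertices of $Z_j$ to this group such that $\varphi(e)=t_j(p)^{-1}t_j(q)$ for each of the four letters $e:p\to q$ of $K$ in $Z_j$. Define $\varphi$ on the other letters of $Z_j$ by the same formula. All words of $Q_\Sigma$ go to $1$, whereas $\varphi(yu)\neq\varphi(xu)=1$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:undec}
No algorithm decides, given a Garside pattern $Q$, whether $M(Q)$ has a generating generated group.
\end{cor}
\begin{proof}
By Slobodskoi~\cite{Sl}, as stated in~\cite[Theorem~2.1]{BW}, there is a finitely presented group $P$ in which no algorithm decides whether a word is trivial in all finite quotients. Given a word, pass to a presentation in which it equals a generator $g$ and each generator occurs in a relator. The second barycentric subdivision of the presentation complex is simplicial. In it, $g$ is an embedded cycle with vertices $u_0,u_1,\dots,u_r=u_0$.

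Add a vertex $p$, a loop $\varepsilon$ at $p$, and edges $f_0,\dots,f_r$ from $p$ to $u_0,\dots,u_r$. Add triangles with sides $f_{j-1},u_{j-1}u_j,f_j$ for $1\le j\le r$, and one with sides $f_0,f_r,\varepsilon$. This attaches an annulus along $g$. The resulting complex $\Sigma$ satisfies our assumptions and has fundamental group $P$. Its only loop is $\varepsilon$, which is conjugate to $g^{\pm1}$. Since $Q_\Sigma$ is computable from the word, Proposition~\ref{prop:sigma} concludes the proof.
\end{proof}

\section{The sections of a monoid of $I$-type}\label{sec:sections}
We return to a solution $(X,S)$ of cardinality $n$, with the notation of Section~\ref{sec:I}, and write $M=M(X,S)$ and $G=G(X,S)$. Fix $m\ge2$ and set
$$k=m-1,\qquad \delta=k\Delta,\qquad B=\Div(\delta)=\{0,\dots,k\}^X.$$
An \emph{$m$-section} is a generating generated section relative to $\delta$. By Proposition~\ref{prop:iso}, it is a quotient $G/N$ that isolates $\delta$ and has $B$ as a set of coset representatives. As all Garside elements are multiples of $\Delta$, every generating generated group for $M$ has order at least $2^n$, with equality exactly for the $2$-sections.

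\subsection{Carries}
As in addition in base $m$, a coordinate that reaches $m$ will be reset to zero and a carry will be passed to other coordinates. For a map $c:X\to\NN^X$, we set
$$\theta_x=mx-c(x)\in G,\qquad \pi_x=\lambda_{\theta_x},$$
and we let $N_c$ be the subgroup of $G$ generated by the $\theta_x$.

\begin{defn}\label{def:carry}
The map $c$ is an \emph{$m$-carry} if $\ell(c(x))<m$ for all $x$ and:
\begin{enumerate}
\item[(C1)] the orbits can be numbered $X_1,\dots,X_r$ so that $c(x)$ is supported on $X_1\cup\dots\cup X_{j-1}$ for $x\in X_j$;
\item[(C2)] for each $x$, either $\pi_x=\Id$, or $\pi_x$ is a transposition $(y,z)$ such that $c(y)=c(z)$, $\pi_y=\pi_z$ and $c(x)=iy+jz$ with $i+j=k$;
\item[(C3)] for all $a,x\in X$, with $x'=\lambda_a^{-1}(x)$, one has
$$\lambda_a\pi_{x'}\lambda_a^{-1}=\pi_x\quad\text{and}\quad\lambda_a(c(x'))\equiv c(x)+a-\pi_x(a)\pmod m.$$
\end{enumerate}
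It is \emph{untwisted} if all $\pi_x$ are trivial, that is, if $\lambda_{mx}=\lambda_{c(x)}$ for all $x$.
\end{defn}

When all $\pi_x$ are trivial, (C2) holds and (C3) says that $c$ commutes with all $\lambda_a$. The zero map is an $m$-carry exactly when the class divides $m$. Our goal is the following classification.

\begin{prop}\label{prop:classif}
The map $c\mapsto W_c=G/N_c$ is a bijection from the set of $m$-carries onto the set of $m$-sections.
\end{prop}

We first check that this map is well defined.

\begin{lem}\label{lem:suff}
If $c$ is an $m$-carry, then $N_c$ is normal and $G/N_c$ is an $m$-section.
\end{lem}
\begin{proof}
Let $N_j$ be generated by the $\theta_x$ with $x\in X_1\cup\dots\cup X_j$. Let $x\in X_j$. If $\pi_x=(y,z)$, then $y$ and $z$ lie in one orbit, which precedes $X_j$ by (C1) and (C2). For $a\in X$ and $x'=\lambda_a^{-1}(x)$, formula~\eqref{eq:quot} gives
$$a^{-1}\circ\theta_x\circ a=mx'-\lambda_a^{-1}\bigl(c(x)+a-\pi_x(a)\bigr).$$
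If $\pi_x=\Id$, this is $\theta_{x'}$ by (C3), since congruent elements of $B$ are equal. Otherwise $\pi_{x'}$ is a transposition $(y',z')$. The subtracted vector and $c(x')$ are then supported on $\{y',z'\}$, have length $k$, and are congruent modulo $m$. So they differ by a multiple of $m(y'-z')$. By (C2), the latter vector is $\theta_{y'}\circ\theta_{z'}^{-1}$, and it lies in $N_{j-1}\cap\ker\lambda$. In both cases $a^{-1}\circ\theta_x\circ a\in N_{j-1}\circ\theta_{x'}$.

By induction, each $N_j$ is normal, and conjugation by $g\in G$ permutes the cosets $N_{j-1}\circ\theta_x$, for $x\in X_j$, as $\lambda_g$ permutes $X_j$. If $g\in N_j$, then $\lambda_g$ fixes $X_j$ pointwise. Hence $N_j/N_{j-1}$ is Abelian, and the projection $N_j\to\ZZ^{X_j}$ is a morphism. This morphism kills $N_{j-1}$ and sends $\theta_x$ to $mx$ for $x\in X_j$, so its kernel is exactly $N_{j-1}$. Therefore, if $g\in N_j\setminus N_{j-1}$ and $b\in B$, some coordinate of $g\circ b-b$ is a non-zero multiple of $m$. So $B$ injects into $G/N_c$.

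If $a\in M\setminus B$, then $a\ge mx\geq\theta_x$ for some $x$. By~\eqref{eq:quot}, $\theta_x^{-1}\circ a$ lies in $M$, and it is shorter than $a$. So each element of $M\setminus B$ is congruent to a strictly shorter element of $B$. The image of $M$ is thus finite, hence is all of $G/N_c$. It follows that $B$ is a set of coset representatives and that $\delta$ is isolated.
\end{proof}

\subsection{The carry of a section}
We now fix an $m$-section $G/N$ and construct its carry. Three facts will be used throughout. Let $p,q\in G$ and $g,h\in N$.
\begin{enumerate}
\item[(F1)] There is a unique $f\in N$ with $q-f\circ p\in B$.
\item[(F2)] If $g\ne h$ and $g\circ p-h\circ p\ge-\delta$, then $\ell(g)>\ell(h)$.
\item[(F3)] If $-\delta\le g\circ p-h\circ p\le\delta$, then $g=h$.
\end{enumerate}
Indeed, $B$ and $\delta$ are invariant under permutations. By~\eqref{eq:quot}, the condition in (F1) reads $(f\circ p)^{-1}\circ q\in B$, and this element runs once through a coset of $N$. In (F2), $u=(h\circ p)^{-1}\circ g\circ p$ is a non-zero element of $N$ with $u\geq-\delta$. So $u\circ\delta=u+\delta$ lies in $M$, and $\ell(u)>0$ because $\delta$ is isolated. Finally, (F3) follows by applying (F2) twice.

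For $x\in X$ and $p\in G$, let $\theta_{x,p}$ be the element of $N$ such that
$$c_p(x):=p+mx-\theta_{x,p}\circ p$$
lies in $B$. We set $c=c_0$, so that $\theta_{x,0}=\theta_x$. By~\eqref{eq:quot} and uniqueness,
\begin{equation}\label{eq:conj}
p^{-1}\circ\theta_{x,p}\circ p=\theta_{x'}\quad\text{and}\quad c_p(x)=\lambda_p(c(x')),\qquad\text{where }x'=\lambda_p^{-1}(x).
\end{equation}
Since $mx\notin B$, we have $\theta_x\ne0$. Then (F2) gives $\ell(\theta_x)\ge1$. Hence $\ell(\theta_{x,p})\geq1$ and $\ell(c_p(x))\le k$ for all~$p$. Moreover
\begin{equation}\label{eq:fix}
\pi_x(x)=x,
\end{equation}
since otherwise $\theta_x\circ x-x=kx+\pi_x(x)-c(x)$ would contradict (F3).

The boxes $g+B$, for $g\in N$, tile $\ZZ^X$. The next lemma plays for this tiling the role of Haj\'os' theorem~\cite{Ha} on lattice tilings by cubes; here (F2) allows a short proof.

\begin{lem}\label{lem:sink}
Every non-empty subset $U$ of $X$ contains an element $y$ such that $c(y)$ vanishes on $U$.
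\end{lem}
\begin{proof}
Let $v|_U$ be obtained from $v$ by setting the coordinates outside $U$ to zero. Let $E$ be the set of non-zero $g\in N$ with $g_x\ge0$ for $x\in U$ and $-k\le g_x\le0$ for $x\notin U$. If $q\ge\delta|_U$ is supported on $U$ and $q\neq\delta|_U$, then the element $h\in N$ with $q-h\in B$ lies in $E$. So $E$ is not empty. Lengths are positive on $E$ by (F2); choose $g\in E$ of least length.

By (F3), $g_y\ge m$ for some $y\in U$. Take $q=(g+\delta)|_U-my$ and the corresponding~$h$. Then $h_y<g_y$ and $g-h\ge-\delta$, so $\ell(h)<\ell(g)$ by (F2). Thus $h\notin E$, which forces $q=\delta|_U$, that is, $g|_U=my$. So $my-g$ lies in $B$ and vanishes on $U$. It equals $c(y)$ by definition.
\end{proof}

\begin{lem}\label{lem:one}
If $c_q(x)=kz$ with $z\in X$, then $\lambda_{\theta_{x,q}}$ is the identity or a transposition that moves $z$.
\end{lem}
\begin{proof}
Set $h=\theta_{x,q}$ and $\sigma=\lambda_h$. Let $w\ne z$ be moved by $\sigma$, and set $h'=\theta_{x,q+w}$. Then
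$$h\circ(q+w)-h'\circ(q+w)=c_{q+w}(x)-\bigl(kz+w-\sigma(w)\bigr)\ge-\delta.$$
As $\ell(h)=1\le\ell(h')$, (F2) forces $h=h'$. So $kz+w-\sigma(w)\ge0$, and $\sigma(w)=z$. Thus $\sigma$ moves at most one point other than~$z$.
\end{proof}

We come to the main step, which controls the permutations $\pi_x$.

\begin{lem}\label{lem:key}
If $\pi_x\ne\Id$, then $\pi_x$ is a transposition $(y,z)$, the vector $c(x)$ has length $k$ and is supported on $\{y,z\}$, and $m(y-z)$ lies in $N\cap\ker\lambda$.
\end{lem}
\begin{proof}
Assume first that $\ell(\theta_x)$ is maximal among all $x$ with $\pi_x\ne\Id$. Set $g=\theta_x$, and let $U$ be the set of points moved by $\pi_x$. Take $y\in U$ as in Lemma~\ref{lem:sink}, and set $z=\pi_x(y)$, $t=c(x)_z$ and $p=ty$. The vector
$$e=p+mx-g\circ p=c(x)+t(y-z)$$
is non-negative, of length at most $k$. So $g=\theta_{x,p}$, $e=c_p(x)$ and $e_z=0$. Also $c_p(y)=c(y)$, by~\eqref{eq:fix}.

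Set $h=\theta_{x,p+y}$, $e'=c_{p+y}(x)$ and $\sigma=\lambda_h$. We have
\begin{equation}\label{eq:diff}
g\circ(p+y)-h\circ(p+y)=e'-e+z-y.
\end{equation}
The $z$-coordinate is positive, so $h\ne g$. If $\sigma$ were trivial, we would have $p+mx-h\circ p=e'\in B$, whence $h=g$. So $\sigma\ne\Id$, and $\ell(h)\le\ell(g)$ by~\eqref{eq:conj} and maximality. By (F2), some coordinate of~\eqref{eq:diff} exceeds $k$. This forces $e'_z=k$, hence $e'=kz$. By Lemma~\ref{lem:one}, $\sigma$ is a transposition that moves $z$.

From~\eqref{eq:diff} we get $g\circ p-h\circ p=kz-e-y+\sigma(y)$. By (F3), $\sigma(y)\ne y$, so $\sigma=(y,z)$. The element $f=h^{-1}\circ g$ of $N$ then satisfies
$$f\circ p-p=\sigma(mz-y-e)=my-\bigl(z+\sigma(e)\bigr).$$
If $e_y<k$, then $z+\sigma(e)$ lies in $B$, so it equals $c_p(y)=c(y)$. This is impossible, as $z\in U$. Hence $e=ky$, and Lemma~\ref{lem:one} gives $\pi_x=(y,z)$. It follows that $\lambda_f=\Id$, $f=m(y-z)$ and $c(x)=(k-t)y+tz$.

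In particular $\ell(\theta_x)=1$, which is the least possible value. So the maximality assumption holds for every $x$ with $\pi_x\ne\Id$.
\end{proof}

\begin{lem}\label{lem:nec}
The map $c$ is an $m$-carry, and (C3) holds for all $a\in G$.
\end{lem}
\begin{proof}
Let $\pi_x=(y,z)$ and $f=m(y-z)$. The element $f^{-1}\circ\theta_y=mz-c(y)$ of $N$ must be $\theta_z$. So $c(y)=c(z)$ and $\pi_y=\pi_z$. With Lemma~\ref{lem:key}, this gives (C2).

For $a\in G$ we have $a+mx-\theta_x\circ a=c(x)+a-\pi_x(a)$. If $\pi_x=\Id$, this vector lies in $B$ and $\theta_{x,a}=\theta_x$. If $\pi_x=(y,z)$, it has length $k$ and is supported on $\{y,z\}$. Subtracting a suitable multiple $sf$ then brings it into $B$, so $\theta_{x,a}=f^s\circ\theta_x$. In both cases $\lambda_{\theta_{x,a}}=\pi_x$ and $c_a(x)\equiv c(x)+a-\pi_x(a)$ modulo $m$. Now~\eqref{eq:conj} gives (C3).

Let $O$ be an orbit. The coordinates of $a-\pi_x(a)$ on $O$ add up to zero. By (C3), the sum of the coordinates of $c(x)$ on $O$ is constant modulo $m$ as $x$ runs through any given orbit. As this sum lies between $0$ and $k$, it is constant. We obtain (C1) by taking for $X_j$ the orbit of an element given by Lemma~\ref{lem:sink} for $U=X\setminus(X_1\cup\dots\cup X_{j-1})$.
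\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classif}]
The map is well defined by Lemma~\ref{lem:suff}. It is injective because, by (F1), $c(x)$ is the only $b\in B$ with $mx-b\in N_c$. Given an $m$-section $G/N$, Lemma~\ref{lem:nec} provides an $m$-carry $c$ with $N_c\subseteq N$. Both subgroups have index $m^n$, so they are equal.
\end{proof}

\subsection{The kernel and the class}
It remains to describe $N_c$ and to compare our sections with those of~\cite{CG,De2}.

\begin{prop}\label{prop:kernel}
Let $c$ be an $m$-carry. If $c$ is untwisted, then $N_c$ is free Abelian of rank $n$. Otherwise $N_c$ is not Abelian, $\lambda(N_c)$ is generated by disjoint transpositions, and $m\in\{2,4\}$.
\end{prop}
\begin{proof}
In the untwisted case, $N_c\subseteq\ker\lambda$ is an additive subgroup of finite index in $\ZZ^X$. Assume now that some $\pi_x$ is a transposition $(y,z)$. Then $\theta_x$ conjugates $m(y-z)$ to its inverse, so $N_c$ is not Abelian.

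By Lemma~\ref{lem:nec}, we may use (C3) for all $a\in G$. Let $u,v\in X$, where the orbit of $v$ does not come after that of $u$. Then $\pi_v$ fixes $u$, and (C3) for $u$ and $a=\theta_v$ shows that $\pi_u$ and $\pi_v$ commute. So the transpositions that occur are equal or disjoint. Suppose $\pi_u=\pi_v=(y,z)$, with $c(u)=iy+jz$ and $c(v)=i'y+j'z$. The $y$-coordinate of the same instance of (C3) reads $j\equiv i-i'+j'$. Hence the subset $\omega(\pi_u)=\{\pm(i-j)\}$ of $\ZZ/m\ZZ$ depends only on the transposition $\pi_u$.

Now take $a=ty$ with $t\in\ZZ$. By (C3), the map $\pi\mapsto\lambda_a^{-1}\pi\lambda_a$ permutes these transpositions. It preserves $\omega(\pi)$ when $\pi\neq(y,z)$, and it sends $(y,z)$ to a transposition with value $\{\pm(i-j+2t)\}$. The multiset of values of $\omega$ is unchanged, so $i-j+2t\equiv\pm(i-j)$ for all $t$. Thus $2t$ takes at most two values modulo $m$, and $m\in\{2,4\}$.
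\end{proof}

\begin{cor}\label{cor:class}
Let $d$ be the class of $(X,S)$.

(1) If $(X,S)$ is indecomposable, it has an $m$-section if and only if $d$ divides $m$. This section is then unique, and it is the one of~\cite{De2}.

(2) The solution $(X,S)$ is the restriction of a solution that has an $m$-section if and only if $d$ divides a power of $m$.
\end{cor}
\begin{proof}
(1) With a single orbit, (C1) forces $c=0$.

(2) If $G/N_c$ is an $m$-section, then $d$ divides the order of $\lambda(G)$, which divides $m^n|\lambda(N_c)|$. By Proposition~\ref{prop:kernel}, this number divides a power of $m$. As the class of a restriction divides the class of the whole solution, the condition is necessary.

Conversely, let $d$ divide $m^r$ with $r\geq1$. On $X'=X\times\{0,\dots,r-1\}$ set $\lambda'_{(x,j)}=\lambda_{m^jx}\times\Id$. The identity $\lambda_g\lambda_{\lambda_g^{-1}(h)}=\lambda_{g+h}$ shows that this defines a solution, and that $\lambda'_{m(x,j)}=\lambda_{m^{j+1}x}\times\Id$. Its restriction to $X\times\{0\}$ is $(X,S)$. The map given by $c(x,j)=(x,j+1)$ for $j<r-1$, and $c(x,r-1)=0$, is an untwisted $m$-carry.
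\end{proof}

\begin{ex}\label{ex}
(1) Let $X=\{x_0,\dots,x_{r-1},y_1,\dots,y_{2^r}\}$, and let $\sigma$ permute the $y_i$ cyclically. Set $\lambda_{y_i}=\Id$ and $\lambda_{x_j}=\sigma^{2^j}$. The class is $2^r$, so $(\mathcal C)$ fails for $r\ge2$, and the smallest section of~\cite{De2} has order $2^{rn}$. Set $c(x_j)=x_{j+1}$ for $j<r-1$, and $c=0$ elsewhere. This is an untwisted $2$-carry, and $W_c$ is the wreath product $(\ZZ/2\ZZ)\wr(\ZZ/2^r\ZZ)$, of order $2^n$.

(2) Let $X=\{x,y,z\}$, with $\lambda_x=\Id$ and $\lambda_y=\lambda_z=(y,z)$. Then $c(x)=y$, $c(y)=c(z)=0$ defines a $2$-carry with $\pi_x=(y,z)$. The section is cyclic of order~$8$, and its kernel is not Abelian.

(3) Let $X=\{u,v,y,z\}$, with $\lambda_u=\lambda_v=\Id$, $\lambda_y=(y,z)(u,v)$ and $\lambda_z=(y,z)$. Then $c(u)=3z$, $c(v)=2y+z$, $c(y)=c(z)=0$ defines a $4$-carry with $\pi_u=\pi_v=(y,z)$. So both exceptional values of $m$ in Proposition~\ref{prop:kernel} occur.
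\end{ex}

\end{document}
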